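\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{{\cal P}}
\newcommand{\X}{{\cal X}}
\newcommand{\T}{{\cal T}}
\newcommand{\A}{{\cal A}}
\newcommand{\G}{{\cal G}}
\newcommand{\0}{{\bf 0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\MM}{{\rm MM}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Stabilization of minimal matchings with penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Euclidean minimal matching of random points in $\R^d$,
$d\ge2$, when a point may be left unmatched on payment of a penalty. The
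penalties are i.i.d.\ with values in $[0,\infty]$. We prove that the matching
is stabilizing, in the sense of Penrose and Yukich, for every penalty
distribution other than the point mass at infinity. Thus it suffices to allow
one fixed penalty, however large, or to make an arbitrarily small proportion of
the points optional. For a class of bounded penalties the radius of
stabilization has an exponential tail. Consequences include uniqueness of the
infinite minimal matching, weak laws for arbitrary densities, and normal
approximation at rate $n^{-1/2}$. The proofs rest on a deterministic bound for
the influence of boundary conditions on matchings in non-bipartite graphs.
\end{abstract}

\section{Introduction}

A graph on a Poisson process is {\em stabilizing} if the edges at a typical
point are fixed by the configuration within a finite random distance, whatever
is placed further away. Building on the objective method of Aldous and Steele
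\cite{AS}, Penrose and Yukich \cite{PY} showed that this one property gives
weak laws of large numbers for samples from any density. They applied it to the
minimal spanning tree and to the standard graphs of computational geometry.
Their list of applications closes with two graphs whose stabilization was left
open, the minimal matching and the traveling salesman tour.

The difficulty with matchings is that a distant change can travel along an
alternating path of any length. A ball of radius $R$ admits exponentially many
(in $R^{d-1}$) boundary conditions, and stabilization requires that {\em none}
of them affects the center. It is not enough that each one affects few points,
since different boundary conditions might affect different points. On a
bipartite graph all boundary conditions lie between two extreme ones. Odd cycles
destroy this ordering.

Earlier work falls into two groups. For Euclidean matchings, the total length is
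governed by subadditivity \cite{Y}, and in the plane Su \cite{Su} has recently
proved a central limit theorem for it, by a method that works with optimal
values only. Holroyd, Janson and W\"astlund \cite{HJW} construct stationary
minimal matchings of a Poisson process for $d\ge2$, without uniqueness or
locality. The second group concerns maximum weight matchings with independent
edge weights. Locality is known on various trees and tree-like graphs
\cite{GNS,KL,LS}. For exponential weights, Lam and Sen \cite{LS} also prove
insensitivity to all boundary conditions on graphs of maximum degree three. See
\cite{Bip} for bipartite graphs, and Krishnan and Ray \cite{KR} for uniqueness
of the metastate on $\mathbb Z^d$. The Euclidean problem has short odd cycles,
unbounded degrees and dependent weights.

Here we prove stabilization, in every dimension $d\ge2$, as soon as a positive
proportion of the points may be left unmatched at a finite penalty. With a
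constant penalty this is the Euclidean form of the diluted matching problem used
by W\"astlund \cite{Was} in the mean field setting. No smallness or
subcriticality assumption is made, and the proportion of unmatched points can be
as small as one likes. We do not settle the limiting case in which all penalties
are infinite, which is the question as literally posed in \cite{PY}, and we
prove nothing about tours.

Our starting point is a fact about finite graphs.

\begin{theo}\label{rank}
Let $G$ be a finite graph with real edge weights and vertex set $V$, and let
$S\subset V$. Let $A$ range over those subsets of $S$ for which $G-A$ has a
unique matching $M_A$ of maximum weight. Then at most $|S|$ vertices of $V\sm S$
are covered by some but not all of the matchings $M_A$.
\end{theo}

For $|S|=1$ this is the usual alternating path argument. In general that
argument allows each of the $2^{|S|}$ sets $A$ to disturb its own collection of
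vertices, and the theorem says that a single set of size $|S|$ contains all of
these collections. Disjoint edges show that the bound is sharp. We prove it by
passing to non-principal minors of the Tutte matrix, among which two extreme
boundary conditions do exist.

Theorem \ref{rank} compares a volume with a surface, and so shows that the set
of unmatched points is locally determined. To get from this sparse set to the
edges, we build finite configurations in which one point is matched or not
according to the state of the surrounding matching.

\section{Main Results}

\subsection{Terminology}

Throughout, $d\ge2$, and $B(x;r)$ is the closed Euclidean ball. We write $B_r$
for $B(\0;r)$. A {\em marked set} is a locally finite set $\X\subset\R^d$ whose
points $x$ carry penalties $p_x\in[0,\infty]$. A {\em matching} of $\X$ is a
collection of disjoint pairs of its points. If $\X$ is finite, the {\em cost} of
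a matching $M$ is
\[
\sum_{\{x,y\}\in M}|x-y|+\sum_{x\ {\rm unmatched}}p_x .
\]
Let $L(\X)$ be the least cost, and call $M$ {\em minimal} if it attains
$L(\X)$. Note that $L(\X)<\infty$ whenever some penalty is finite. Let $\MM(\X)$
be a minimal matching, chosen by a translation invariant rule in case of ties.

A matching of an infinite marked set is {\em locally minimal} if its restriction
to every finite union of matched pairs and unmatched points has finite cost and
is minimal.

Let $\T$ be a marked set and $x\in\T$. An {\em $R$-extension} of $\T$ at $x$ is
a set $(\T\cap B(x;R))\cup\A$, where $\A$ is any finite marked set outside
$B(x;R)$. Consider all minimal matchings of all $R$-extensions. We say that $x$
is {\em $R$-settled} if it is matched in all of them or in none. We say that $x$
is {\em $R$-stable} if it has the same partner in all of them, where being
unmatched counts as a choice of partner. Both properties persist when $R$
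increases. The point is {\em settled}, or {\em stable}, if the corresponding
property holds for some $R$.

Fix a probability measure $\mu$ on $[0,\infty]$. All random points carry
independent penalties with law $\mu$. Let $\Po_\tau$ be a homogeneous Poisson
process of intensity $\tau\in(0,\infty)$, and put
$\Po_{\tau,0}:=\Po_\tau\cup\{\0\}$. The matching {\em stabilizes} on $\Po_\tau$
if $\0$ is almost surely stable in $\Po_{\tau,0}$. This is the definition in
\cite{PY}, with marks. Events that quantify over $\A$ are universally
measurable, and we take probability spaces to be complete.

\subsection{General stabilization results}

\begin{theo}\label{main}
Suppose $\mu([0,\infty))>0$. Then for every $\tau\in(0,\infty)$ the minimal
matching stabilizes on $\Po_\tau$. Almost surely $\Po_\tau$ has exactly one
locally minimal matching.
\end{theo}

\begin{theo}\label{expo}
Suppose that for some $h,c\in(0,\infty)$,
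\begin{equation}\label{dens}
\mu([0,h])=1,\qquad \mu(dp)\ge c\,dp\ \mbox{ on }[0,h].
\end{equation}
Then there is a finite $C=C(d,\tau,h,c)$ such that for all $R>0$,
\[
P[\,\0\mbox{ is not $R$-stable in }\Po_{\tau,0}\,]\le Ce^{-R/C}.
\]
\end{theo}

{\em Remarks.}

(a) For $\mu=\eps\delta_0+(1-\eps)\delta_\infty$ we obtain the shortest
matching, in ordinary Euclidean length, that covers all points except possibly
some of an independently chosen $\eps$-fraction. This graph is scale invariant.
Theorem \ref{main} holds for every $\eps>0$.

(b) For $\mu=\delta_h$ no marks are needed. On a set of even cardinality, $L$ is
then the length of the minimal perfect matching in the metric
$\min(|x-y|,2h)$. Theorem \ref{main} holds for every $h<\infty$. Theorem
\ref{expo} holds once an arbitrarily small uniform component is mixed into
$\delta_h$.

(c) Uniqueness in Theorem \ref{main} is among all matchings of the given
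realization, with no stationarity assumption.

(d) When $\mu=\delta_\infty$ there are no unmatched points to count, and our
argument gives no information. Our bounds are not uniform as $\mu$ approaches
$\delta_\infty$.

\subsection{Applications}

Let $X_1,X_2,\ldots$ be i.i.d.\ with an arbitrary density $f$ on $\R^d$, and put
$\X_n:=\{X_1,\ldots,X_n\}$. Dilations leave the penalties unchanged. We use the
following case of the marked weak law of \cite[Section 2.2]{PY}. Let
$\xi(x;\X)$ be bounded, nonnegative and translation invariant. Suppose that for
each $\tau$, almost surely $\xi(\0;\cdot)$ takes a single value
$\xi_\infty(\Po_\tau)$ on the $R$-extensions of $\Po_{\tau,0}$ at $\0$, for some
finite $R$. Then
\begin{equation}\label{PYlaw}
n^{-1}\sum_{i=1}^n\xi(n^{1/d}X_i;n^{1/d}\X_n)\to
\int_{\R^d}E[\xi_\infty(\Po_{f(x)})]f(x)\,dx\quad\mbox{in }L^2 .
\end{equation}

\medskip
(a) {\em Weighted edge lengths.} Let $\ell_\tau$ be the distance from $\0$ to
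its stable partner in $\Po_{\tau,0}$, with $\ell_\tau=\infty$ if it is
unmatched. Let $\phi:(0,\infty]\to[0,\infty)$ be bounded and measurable, with
$\phi(\infty)=0$.

\begin{theo}\label{lln}
If $\mu([0,\infty))>0$, then as $n\to\infty$,
\begin{equation}\label{edges}
n^{-1}\sum_{e\in\MM(n^{1/d}\X_n)}\phi(|e|)\to
\frac12\int_{\R^d}E[\phi(\ell_{f(x)})]f(x)\,dx\quad\mbox{in }L^2 .
\end{equation}
\end{theo}

{\em Proof.} Let $\xi$ be half the $\phi$-weight of the edge at $x$. By Theorem
\ref{main} we may apply (\ref{PYlaw}). \qed

(b) {\em Matching a given proportion of the points.} The next problem involves
neither marks nor penalties. For $0<\alpha<1$ let $M_{n,\alpha}$ be the shortest
matching of $n^{1/d}\X_n$ having $\lfloor\alpha n/2\rfloor$ edges. Let $a(h)$ be
the value of $\int P[\ell_{f(x)}<\infty]f(x)\,dx$ when $\mu=\delta_h$.

\begin{theo}
For every density $f$ and every $\alpha\in(0,1)$ there is a unique $h_0$ with
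$a(h_0)=\alpha$. The limit (\ref{edges}) holds with $M_{n,\alpha}$ on the left
and $\mu=\delta_{h_0}$ on the right.
\end{theo}

{\em Proof.} First let $h_0>0$ be arbitrary, and suppose $\0$ is $R$-stable at
penalty $h_0$. Put $\T=\Po_{\tau,0}\cap B_{R+4h_0}$. Each of the finitely many
sets $\T\sm S$, $S\subset\T\sm B_R$, has a unique minimal matching (see the
start of Section \ref{proofs}), which is unchanged for penalties $h$ close
enough to $h_0$. Edges have length at most $2h$, so for $h\le2h_0$ every minimal
matching of an $(R+4h_0)$-extension restricts to one of these sets.

Call $x$ {\em $m$-bad} unless it has the same partner in all minimal matchings
of all $m$-extensions, for all $h\ge0$ with $|h-h_0|\le1/m$. By the preceding
paragraph, $P[\0\mbox{ is $m$-bad}]\to0$ as $m\to\infty$. Hence $a$ is
continuous. Also, by (\ref{PYlaw}), the proportion of $m$-bad points in
$n^{1/d}\X_n$ converges to a constant $b_m$, and $b_m\to0$.

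On any finite set the number of edges of a minimal matching is nondecreasing in
$h$. If $h<h'$, consider pairs at distance in $(2h,2h')$ with no other point
within $2h'$ of either. Such a pair is matched at $h'$, is unmatched at $h$, and
does not affect other points. These pairs have positive limiting frequency by
(\ref{PYlaw}), so $a(h)<a(h')$. A matched point has a neighbor within $2h$, and
unmatched points are at least $2h$ apart, so $a(0+)=0$ and $a(\infty)=1$. This
gives the unique $h_0$.

The least length of a matching with $k$ edges is convex in $k$. Indeed, matchings
with $k-1$ and $k+1$ edges can be switched along an alternating path to give two
with $k$ edges. Therefore $M_{n,\alpha}$ is minimal for some random constant
penalty $h$. By Theorem \ref{lln} at $h_0\pm1/m$ and monotonicity,
$|h-h_0|\le1/m$ with probability tending to one. In that case $M_{n,\alpha}$
agrees with the minimal matching at $h_0$ except at $m$-bad points. Let
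$n\to\infty$ and then $m\to\infty$. \qed

(c) {\em Normal approximation.} Let $L_n$ be the minimal cost of a marked
Poisson process with intensity function $f(n^{-1/d}x)$. Write $d_W$ for the
Wasserstein distance and ${\cal N}$ for a standard normal variable.

\begin{theo}\label{clt}
If $f$ is bounded and (\ref{dens}) holds, then for some finite $C$ and all $n$
we have $\Var L_n\ge n/C$ and
\[
d_W\Big(\frac{L_n-EL_n}{\sqrt{\Var L_n}},\,{\cal N}\Big)\le Cn^{-1/2}.
\]
\end{theo}

The proof is at the end of Section \ref{proofs}.

\section{Proofs}\label{proofs}

We use the multivariate Mecke formula \cite[Chapter 4]{LP} freely. We also use
the fact that a nontrivial linear combination of interpoint distances takes any
given value only on a Lebesgue null set. The same holds for distances from one
variable point to finitely many fixed points. Indeed such a function is analytic
on the connected set where the points are distinct, and it is not constant since
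it is singular at a collision. In particular, almost surely no finite subset of
a marked Poisson process has two matchings of the same finite cost.

\subsection{Boundary conditions on a finite graph}

The matrix below is Tutte's \cite{Tu}. The description of its non-principal
minors by paths and even cycles is that of Cunningham and Geelen \cite{CG}. The
exchange inequality for degrees of minors is due to Dress and Wenzel \cite{DW};
see also Murota \cite{Mu}. For other uses of linear algebra to control all
subsets of a terminal set at once, see Wahlstr\"om \cite{Wah}.

\medskip
{\em Proof of Theorem \ref{rank}.} Order $V$. Define a skew-symmetric matrix
$\Theta$ by $\Theta_{uv}=-\Theta_{vu}=s^{w(uv)}$ if $u<v$ are joined by an edge
of weight $w(uv)$, with all other entries zero. Each minor is a finite linear
combination of real powers of the variable $s>0$. Its {\em degree} is the
largest exponent present, with $\deg0=-\infty$. For $I,J\subset V$ of equal size
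put $\omega(I,J):=\deg\det\Theta[I,J]$, the empty determinant being $1$.

Suppose $G-A$ has a unique matching $M_A$ of maximum weight, covering the set
$C_A$. We claim that
\begin{equation}\label{principal}
(C_A,C_A)\mbox{ is the unique maximizer of $\omega(I,J)$ over }I,J\subset V\sm A.
\end{equation}
The nonzero terms of $\det\Theta[I,J]$ correspond to bijections $\pi:I\to J$
along edges. The arcs $u\to\pi(u)$ form vertex-disjoint paths and cycles.
Reversing an odd cycle preserves the sign of $\pi$ and changes the sign of the
product of entries. So the terms containing an odd cycle cancel in pairs, on
reversing the odd cycle with the least vertex. In any other term the arcs split
alternately into two matchings of $G-A$. Its exponent is therefore at most twice
the weight of $M_A$. Equality forces both matchings to be $M_A$, so that
$I=J=C_A$ and $\pi$ exchanges partners. There is just one such term, which
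proves (\ref{principal}).

Index the columns of the $|V|\times2|V|$ matrix $[\,{\rm Id}\mid\Theta\,]$ by
two copies $V'$ and $V''$ of $V$. Each set $\beta$ of $|V|$ columns has the form
$(V\sm I)'\cup J''$, and its determinant $[\beta]$ is $\pm\det\Theta[I,J]$.
Write $\omega(\beta)=\omega(I,J)$. For $i\in\beta_1\sm\beta_2$ the
Grassmann--Pl\"ucker identity reads
\[
[\beta_1][\beta_2]=\sum_{j\in\beta_2\sm\beta_1}\pm[\beta_1-i+j]\,[\beta_2+i-j].
\]
Thus if $\omega(\beta_1)$ and $\omega(\beta_2)$ are finite, there is
$j\in\beta_2\sm\beta_1$ with
\begin{equation}\label{exch}
\omega(\beta_1)+\omega(\beta_2)\le\omega(\beta_1-i+j)+\omega(\beta_2+i-j).
\end{equation}
Add $\sum_{i\in\beta}\eta_i$ to $\omega(\beta)$, with small generic $\eta_i$.
This preserves (\ref{principal}) and (\ref{exch}), and makes all finite values
of $\omega$ distinct.

Let $\beta_A$, $\beta^+$ and $\beta^-$ maximize $\omega$ over the respective
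families
\[
{\cal B}_A=\{\beta:A'\subset\beta,\ A''\cap\beta=\emptyset\},\quad
{\cal B}^+=\{\beta:S''\cap\beta=\emptyset\},\quad
{\cal B}^-=\{\beta:S'\subset\beta\}.
\]
Each family contains $V'$, so the maxima are finite and the maximizers unique.
Put $S^*=S'\cup S''$. We claim that for every $A\subset S$,
\begin{equation}\label{sandwich}
\beta^-\sm S^*\ \subset\ \beta_A\sm S^*\ \subset\ \beta^+\sm S^* .
\end{equation}
Suppose $i\in\beta_A\sm\beta^+$ and $i\notin S^*$. Take $j\in\beta^+\sm\beta_A$
as in (\ref{exch}). Then $j\notin S''$, so $\beta_A-i+j\in{\cal B}_A$ and
$\beta^++i-j\in{\cal B}^+$. Now (\ref{exch}) contradicts the uniqueness of the
maximizers. Similarly, suppose $i\in\beta^-\sm\beta_A$ and $i\notin S^*$. The
corresponding $j\in\beta_A\sm\beta^-$ is not in $S'$, so
$\beta^--i+j\in{\cal B}^-$ and $\beta_A+i-j\in{\cal B}_A$, again a
contradiction.

Since $|\beta^+|=|\beta^-|$, the outer sets in (\ref{sandwich}) differ by at
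most $|S^*|=2|S|$ elements. When $M_A$ is unique, (\ref{principal}) gives
$\beta_A=(V\sm C_A)'\cup C_A''$. If $v\notin S$ is covered by some but not all
of the $M_A$, then both $v'$ and $v''$ lie in the difference of the outer sets.
So there are at most $|S|$ such vertices. \qed

\subsection{The unmatched points}

In this subsection and the next we assume $\mu([0,\infty))>0$. We need a
boundary functional of the kind introduced by Redmond and Yukich \cite{RY}. Let
$K$ be a closed ball or the empty set. For finite $\X$ put
\[
L_K(\X):=\min_{W\subset\X}\Big(L(\X\sm W)+\sum_{y\in W}\dist(y,K)\Big),
\]
so that $L_\emptyset=L$. A {\em solution} consists of $W$ and a matching of
$\X\sm W$. Its {\em segments} are the edges of the matching and the segments
joining the points of $W\sm K$ to their nearest points in $K$. Put
\[
\rho_\X(z):=\inf_{y\in\X}(|z-y|+p_y).
\]

\begin{lemm}\label{short}
Let $\X$ be a finite marked set with at least one finite penalty.
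\begin{enumerate}
\item[(i)] Let $U\subset\X$, and let $H$ be a finite family of line segments of
total length $|H|$. Suppose that a point of $\R^d\sm K$ is an endpoint of an odd
number of them if and only if it lies in $\X\sm U$. Then some solution with
$W\supset\X\cap K$ costs at most $|H|+\sum_{y\in U}p_y$. In particular
$L_K(\X)=L_K(\X\sm K)$.
\item[(ii)] If $\rho_\X<r/4$ on $B(x;r)$, then no segment of an optimal solution
has one end in $B(x;r/2)$ and the other outside $B(x;r)$.
\item[(iii)] If $W\subset\X$ and $y_0\in\X\sm W$ has finite penalty, then
\[
|L(\X\sm W)-L(\X)|\le p_{y_0}+\sum_{y\in W}|y-y_0|.
\]
\end{enumerate}
\end{lemm}

{\em Proof.} (i) Decompose $H$ into closed trails and trails that pair the
vertices of odd degree. Replace a trail joining two points outside $K$ by an
edge, and a trail from a point outside $K$ to $K$ by a shortest segment. Discard
the rest.

(ii) Such a segment contains a piece $[z,z']\subset B(x;r)$ of length at least
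$r/2$. Remove this piece, and join $z$ and $z'$ to points $y$ and $y'$ attaining
$\rho_\X(z)$ and $\rho_\X(z')$. Replace the unmatched set $U$ by
$U\triangle\{y\}\triangle\{y'\}$. By (i) we obtain a cheaper solution.

(iii) Starting from a minimal matching of $\X$, join the matched points of $W$
to $y_0$. Starting from one of $\X\sm W$, join all points of $W$ to $y_0$. In
each case apply (i), putting $y_0$ in $U$ or not as parity requires. \qed

Call an infinite marked set $\T$ {\em tame} if
$\sup_{B_r}\rho_{\T\sm Z}=o(r)$ for every finite $Z\subset\T$. For a suitable
finite $p$, the points of $\Po_\tau$ with penalty at most $p$ form a Poisson
process of positive intensity. Cover $B_r$ by a bounded number of balls whose
radius is a small multiple of $r$. Poisson tail bounds and the Borel--Cantelli
lemma then show that $\Po_\tau$ is almost surely tame. The same covering shows
that the least positive integer $r(x)$ for which $\rho_{\Po_\tau}<r(x)/4$ on
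$B(x;r(x))$ has finite mean.

\begin{lemm}\label{settled}
Almost surely, for every finite $Z\subset\Po_\tau$ and almost every finite
marked set $\G$, all points of $(\Po_\tau\sm Z)\cup\G$ are settled. Here
``almost every'' refers to $({\rm Leb}\otimes\mu)^k$, for each cardinality $k$.
\end{lemm}

{\em Proof.} Let $R\ge1$ and $V=\Po_\tau\cap B_R$. Let $S$ be the set of $x\in V$
with $B(x;2r(x))\not\subset B_R$. Inserting a point cannot increase $r(x)$, so
the Mecke formula gives $E|S|=O(R^{d-1})$.

Suppose $S\neq V$, and consider a minimal matching of $V\cup\A$ with $\A$
outside $B_R$. By Lemma \ref{short}(ii), the set $A$ of points of $V$ matched
into $\A$ lies in $S$. The restriction to $V\sm A$ has finite cost and is the
unique minimal matching of that set. It remains so when the infinite penalties
in $V$ are replaced by a large enough constant. Minimizing the cost is then the
same as maximizing the weight, where $w(xy)=p_x+p_y-|x-y|$.

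Every $2R$-extension at a point of $V$ has the form $V\cup\A$. By Theorem
\ref{rank}, at most $2|S|$ points of $V$ fail to be $2R$-settled. This bound is
trivial if $S=V$. Taking expectations,
\[
P[\,\0\mbox{ is not $2R$-settled in }\Po_{\tau,0}\,]=O(1/R).
\]
So the set ${\cal E}$ of configurations having an unsettled point is null for
$\Po_\tau$.

Fix a ball $B$ and integers $m,k\ge0$. Let $Z$ range over the $m$-subsets of
$\Po_\tau\cap B$, and $\G$ over marked $k$-tuples in $B$. Two applications of the
Mecke formula give, with finite constants $c_1$ and $c_2$,
\begin{align*}
E\sum_Z\int{\bf 1}_{\cal E}((\Po_\tau\sm Z)\cup\G)\,d\G
&=c_1\int P[\Po_\tau\cup\G\in{\cal E}]\,d\G\\
&=c_2\,E\Big[{\bf 1}_{\cal E}(\Po_\tau)\binom{|\Po_\tau\cap B|}{k}\Big]=0 .
\end{align*}
The lemma follows. \qed

\subsection{From unmatched points to edges}

Fix a finite $h$ in the support of $\mu$, and put $t_0=6h+1$. Call $o\in\R^d$ a
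{\em clearing} of $\T$ if the ball $B(o;t_0+h+1)$ contains no point of $\T$ and
$\rho_\T<h+1$ on its boundary. The clearings form an open set. Being a clearing
is a local event of positive probability, so almost surely $\Po_\tau$ has
clearings arbitrarily far away.

Call $\T$ {\em regular} if it is tame, has clearings arbitrarily far away, and
satisfies the conclusion of Lemma \ref{settled}. Then $\Po_\tau$ is almost
surely regular, and regularity survives the deletion of finitely many points.
For finite marked sets $\T_n$, write $\T_n\to\T$ if $\T_n$ agrees with $\T$ on
any given ball for all large $n$. The next result is deterministic.

\begin{prop}\label{response}
Let $\T$ be regular and let $Z\subset\T$ be finite. If $\T_n\to\T$, then
$L(\T_n\sm Z)-L(\T_n)$ converges to a finite limit that depends only on $\T$ and
$Z$.
\end{prop}

The idea is to grow a ball $K$ from a clearing until it swallows $Z$. The rate of
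change of $L_K$ is determined by the number of points joined to $K$. The next
lemma shows that whether a given point is joined to $K$ can be read from one
point of a suitable configuration inside $K$.

\begin{lemm}\label{gadget}
Let $K$ be a ball of radius $t\ge t_0$. Let $Y$ be a finite marked set outside
$K$ whose points $y$ have distinct nearest points $y^*$ in $K$, and let
$y_1\in Y$. For $W\subset Y$ put $q(W)=\sum_{y\in W}|y-y^*|$. For every
sufficiently small $\delta>0$ there are a constant $b$, an integer $k$, and a
set of positive measure of finite marked sets $\G\subset K$, each with a
distinguished point $a$, such that the following hold for every $W\subset Y$.
\begin{enumerate}
\item[(i)] $L(\G\cup W)\le b+q(W)+\delta$.
\item[(ii)] Every matching of $\G\cup W$ that matches all of $W$ into $\G$ costs
at least $b+q(W)-\delta$.
\item[(iii)] If such a matching costs at most $b+q(W)+\delta$, then
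\[
{\bf 1}\{a\mbox{ is matched}\}+{\bf 1}\{y_1\in W\}\equiv k\pmod 2 .
\]
\end{enumerate}
\end{lemm}

{\em Proof.} It is enough to construct one labeled configuration $\G$, with all
penalties equal to $h$, that satisfies (i) and (ii) with $\delta/2$ and (iii)
with $2\delta$. There are finitely many matchings and their costs are
continuous, so all nearby configurations in $K$ then have the stated properties.
They have positive measure because $h$ is in the support of $\mu$.

If $h=0$, take $\G=\{y^*:y\in Y\}$, $a=y_1^*$ and $b=k=0$. The matching with
edges $\{y,y^*\}$, $y\in W$, costs $q(W)$. Every other matching as in (ii) costs
strictly more, and the claims follow.

Now let $h>0$. Take the center of $K$ as origin, and write $y_1^*=tu$ with
$|u|=1$. Let $\Gamma_1$ be the segment $[\0,tu]$. The open set
$\{5h<|z|<t\}\sm\Gamma_1$ is connected. We can therefore choose a polygonal path
\[
\Gamma_2\subset\{5h\le|z|\le t\}\sm\Gamma_1
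\]
that passes through $-5hu$ and through every $y^*$ with $y\ne y_1$, and has no
two segments on the same line. Put $a=a_1=-hu$ and $a_2=-4hu$. Say that $a_1$
and $y_1$ {\em belong to} $\Gamma_1$, and that $a_2$ and the other points of $Y$
belong to $\Gamma_2$. Each $a_i$ is at distance exactly $h$ from $\Gamma_i$ and
at least $4h$ from the other path. Also $|a_1-a_2|=3h$, and
$|y-a_i|>|y-y^*|+2h$ for $y\in Y$.

For small $\eps>0$, let $\G_i$ consist of points placed along $\Gamma_i$ at arc
length spacing $\eps$, starting from one end. Put
\[
\G=\G_1\cup\G_2\cup\{a_1,a_2\},\qquad
b=2h+\tfrac{\eps}{2}(|\G_1|+|\G_2|),\qquad k=|\G_1| .
\]
Implied constants below do not depend on $\eps$.

For (i), list in order along $\Gamma_i$ the points of $\G_i$ and the points
$y^*$ for those $y\in W$ that belong to $\Gamma_i$. If their number is odd, add
to the list the point of $\Gamma_i$ nearest to $a_i$, and join it to $a_i$.
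Otherwise leave $a_i$ unmatched. Either choice costs $h$. Join the listed points
in consecutive pairs, each at cost at most $\eps$, and join each $y\in W$ to
$y^*$. Lemma \ref{short}(i) gives $L(\G\cup W)\le b+q(W)+O(\eps)$.

For (ii) and (iii), give an allowance of $\eps/2$ to each point of
$\G_1\cup\G_2$, of $h$ to each $a_i$, and of $|y-y^*|$ to each $y\in W$. The
allowances sum to $b+q(W)$. The {\em excess} of an edge or an unmatched point is
its cost minus the allowances of its points. The possibilities are as follows.
\begin{itemize}
\item An unmatched $a_i$ has excess zero.
\item An edge within $\G_i$ has excess at least $-\eps$. Its excess is
nonnegative unless its ends are within $O(\eps)$ of a point where two segments
of $\Gamma_i$ meet. There are $O(1)$ such exceptional edges.
\item An edge from $\G_i$ to a point of $W\cup\{a_1,a_2\}$ belonging to
$\Gamma_i$ has excess at least $-\eps/2$. There are at most $|Y|+2$ of these.
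\item Every other edge or unmatched point has excess at least some $\eta>0$ that
is independent of small $\eps$. This follows from the distances listed above,
from $\dist(\Gamma_1,\Gamma_2)>0$, and from the uniqueness of the nearest point
$y^*$ in $K$.
\end{itemize}
The total excess is thus at least $-O(\eps)$, and at least $\eta-O(\eps)$ if the
last case occurs. If it does not occur, the points of $\G_1$, together with $a_1$
if it is matched and $y_1$ if it is in $W$, are matched among themselves. This
gives the congruence. Take $\delta<\eta/3$ and then $\eps$ small. \qed

{\em Proof of Proposition \ref{response}.} By Lemma \ref{short}(iii), the
sequence $L(\T_n\sm W)-L(\T_n)$ is eventually bounded for each finite
$W\subset\T$. By a diagonal argument it is enough to consider two sequences
$\T_n,\tilde\T_n\to\T$ along which these differences converge for every $W$, to
$F(W)$ and $\tilde F(W)$ say, and to prove that $F(Z)=\tilde F(Z)$.

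Write $K_t=B(o;t)$. We first show that for almost every clearing $o$ and all
$t\ge t_0$,
\begin{equation}\label{ground}
\lim_{n}\big(L_{K_t}(\T_n)-L(\T_n)\big)
=\lim_{n}\big(L_{K_t}(\tilde\T_n)-L(\tilde\T_n)\big).
\end{equation}
Choose the clearing $o$ so that no two points of $\T$ lie on the same ray from
$o$. Require also that for almost every $t$ the numbers
\begin{equation}\label{generic}
F(W)+\sum_{y\in W}(|y-o|-t),\qquad W\subset\T\mbox{ finite},
\end{equation}
are distinct, and likewise for $\tilde F$. By the remark at the start of this
section and Fubini's theorem, this excludes only a null set of $o$.

Fix $t_1>t_0$. By tameness there is $r\ge2t_1$ with
$\rho_{\T\sm K_{t_1}}<r/4$ on $B(o;r)$. Put $V=\T\cap B(o;r)$. By Lemma
\ref{short}(ii), for $t\le t_1$ and large $n$ the optimal sets $W$ for
$L_{K_t}(\T_n)$ lie in $V$. So the left side of (\ref{ground}) exists and equals
\[
\Phi(t):=\min_{W\subset V}\Big(F(W)+\sum_{y\in W}\dist(y,K_t)\Big).
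\]
Define $\tilde\Phi$ in the same way. Both functions are Lipschitz on
$[t_0,t_1]$. By Lemma \ref{short}(i), the minima may be restricted to
$W\supset\T\cap K_t$.

For large $n$, a segment from a point of $\T_n$ to $K_{t_0}$ crosses the
boundary of $B(o;t_0+h+1)$ at some $z$. Its inner part has length
$h+1>\rho_{\T_n}(z)$, and can be replaced more cheaply as in the proof of Lemma
\ref{short}(ii). No such segment is used, so $\Phi(t_0)=\tilde\Phi(t_0)=0$.

Now take $t\in(t_0,t_1)$ for which there are no ties in (\ref{generic}), for $F$
or $\tilde F$, and no points of $\T$ on the boundary of $K_t$. Put
$Z_t=\T\cap K_t$ and $Y=V\sm K_t$. With $q$ as in Lemma \ref{gadget},
\[
\Phi(t)=\min_{W\subset Y}\big(F(Z_t\cup W)+q(W)\big).
\]
The minimizer $W_0$ is unique, and $\Phi'(t)=-|W_0|$. Similarly
$\tilde\Phi'(t)=-|\tilde W_0|$. We claim that $W_0=\tilde W_0$.

Let $y_1\in Y$. Apply Lemma \ref{gadget} with $\delta$ so small that in both
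minimizations every other value exceeds the minimum by more than $2\delta$.
Since $\T$ is regular, we can choose $\G$ so that $a$ is settled in
$(\T\sm Z_t)\cup\G$. Take a minimal matching of $(\T_n\sm Z_t)\cup\G$, with $n$
large. Let $W$ be the set of points outside $\G$ that are matched into $\G$. By
the choice of $r$ we have $W\subset Y$. If $\chi$ is the cost of the restriction
to $\G\cup W$, minimality gives
\begin{equation}\label{compare}
L(\T_n\sm(Z_t\cup W))+\chi\le L(\T_n\sm(Z_t\cup W_0))+L(\G\cup W_0).
\end{equation}
By parts (i) and (ii) of Lemma \ref{gadget},
\[
F(Z_t\cup W)+q(W)\le F(Z_t\cup W_0)+q(W_0)+2\delta+o(1).
\]
Hence $W=W_0$ for large $n$, and (\ref{compare}) gives
$\chi\le b+q(W_0)+\delta$. So the congruence in part (iii) holds with $W=W_0$.
In the same way it holds with $\tilde W_0$ for minimal matchings of
$(\tilde\T_n\sm Z_t)\cup\G$. As $a$ is settled, for large $n$ it is matched in
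both cases or in neither. Therefore $y_1\in W_0$ if and only if
$y_1\in\tilde W_0$, proving the claim.

Thus $\Phi'=\tilde\Phi'$ almost everywhere. Since $t_1$ is arbitrary,
(\ref{ground}) follows.

The same argument applies to the regular set $\T\sm Z$ and the sequences
$\T_n\sm Z$ and $\tilde\T_n\sm Z$. A clearing of $\T$ far from $Z$ is also a
clearing of $\T\sm Z$, so one $o$ serves for both. Take $t$ so large that
$Z\subset K_t$. Then $L_{K_t}(\T_n)=L_{K_t}(\T_n\sm Z)$ by Lemma
\ref{short}(i), and similarly for $\tilde\T_n$. Subtracting the two versions of
(\ref{ground}) gives $F(Z)=\tilde F(Z)$. \qed

{\em Proof of Theorem \ref{main}.} For $y\in\Po_\tau$ let $F(y)$ be the limit in
Proposition \ref{response} with $Z=\{y\}$. It is a measurable, translation
covariant function of the process. Given $\Po_\tau$ and $p\in[0,\infty]$, for
almost every $x$ the numbers $p$ and $|x-y|+F(y)$, $y\in\Po_\tau$, are distinct.
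By stationarity and Fubini's theorem, this holds almost surely for $x=\0$ and
$p=p_\0$.

By tameness and Lemma \ref{short}(ii) there is a finite $Y\subset\Po_\tau$ with
the following property. Whenever $\T_n\to\Po_\tau$ and $n$ is large, in a minimal
matching of $\T_n\cup\{\0\}$ the origin is unmatched or has its partner in $Y$.
Its choice attains the least of the numbers
\[
p_\0,\qquad |y|+L(\T_n\sm\{y\})-L(\T_n)\quad(y\in Y).
\]
These converge to distinct limits that do not depend on the sequence. So the
choice is eventually the same along all sequences. If $\0$ were not stable, we
could find two sequences of $n$-extensions with different choices for every $n$.
This proves stabilization.

By the Mecke formula, almost surely every point of $\Po_\tau$ is stable. Hence
$\MM(\Po_\tau\cap B_n)$ converges pointwise, and its limit is locally minimal.
Conversely, restrict any locally minimal matching to the points in $B(x;R)$ and
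their partners. This gives a minimal matching of an $R$-extension at $x$, so $x$
has its stable partner. \qed

\subsection{Exponential tails}

Assume (\ref{dens}), and rescale so that $h=1$. Edges of minimal matchings then
have length at most $2$. Let $\Po$ be a marked Poisson process with an intensity
function bounded by $\tau$. Constants $C$ depend only on $d$, $\tau$ and $c$, and
may change from line to line. Write $D^s$ for the closed $s$-neighborhood of a
set $D$.

Fix $R>2$ and put $\T=\Po\cap B_R$. For a finite marked set $\X\subset B_R$, a
{\em boundary condition} is a subset $S$ of $\X\sm B_{R-2}$, and we put
$\X^S=\X\sm S$. If $\A$ is finite and outside $B_R$, each minimal matching of
$\X\cup\A$ restricts to a minimal matching of some $\X^S$, and
\begin{equation}\label{markov}
L(\X\cup\A)=\min_S\big(L(\X^S)+L(S\cup\A)\big).
\end{equation}
For a function of $S$, let $\osc$ denote its maximum minus its minimum. For
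$y\in\X\cap B_{R-2}$ put
\[
\Delta_S(y;\X):=L(\X^S)-L(\X^S\sm\{y\})\in[-1,1],\qquad
g(y;\X):=\osc\Delta_S(y;\X).
\]
Consider all minimal matchings of all the sets $\X^S$. Call $y$ {\em mobile} if
its partner is not the same in all of them, and {\em undecided} if it is matched
in some and unmatched in others. For Borel $D\subset B_{R-2}$, let $\nu(D)$ and
$\sigma(D)$ be the expected numbers of mobile and of undecided points of $\T$ in
$D$.

Theorem \ref{rank} bounds $\sigma$ on a ball by $\nu$ near its boundary. The next
two lemmas give a linear bound in the other direction.

\begin{lemm}\label{insert}
Let $Q$ be a unit cube with $Q^8\subset B_{R-2}$. Then
\[
E\sup_\G\ \osc\big(L(\T^S\cup\G)-L(\T^S)\big)\le C\sigma(Q^8),
\]
the supremum being over marked sets $\G\subset Q^5$ of at most three points.
\end{lemm}

{\em Proof.} For $x\in B_{R-2}$ put
$\psi_S(x)=\min_{y\in\T^S}\big(|x-y|+L(\T^S\sm\{y\})-L(\T^S)\big)$, with
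$\min\emptyset=\infty$. Then
\[
\Delta_S(x;\T\cup\{x\})=\min(p_x,\psi_S(x)).
\]
The inserted point $x$ is undecided if $p_x$ lies strictly between two values of
$\psi_S(x)$. By (\ref{dens}), given $\T$ this has probability at least
$c\,\osc\min(\psi_S(x)^+,1)$. Let $g^\pm$ be the oscillations of the positive
and negative parts of $\Delta_S$. Since
$g^+(x;\T\cup\{x\})\le\osc\min(\psi_S(x)^+,1)$, the Mecke formula yields
\[
E\sum_{y\in\T\cap D}g^+(y;\T)\le\sigma(D)/c .
\]
If $x\in B_{R-3}$, the negative part of $\min(p_x,\psi_S(x))$ is
\[
\max_{y\in\T\cap B(x;1)}\big(\Delta_S(y;\T)^+-|x-y|\big)^+,
\]
where an empty maximum is zero. So
$g^-(x;\T\cup\{x\})\le\sum_{y\in\T\cap B(x;1)}g^+(y;\T)$. Using the Mecke
formula again, and $g\le g^++g^-$, we obtain
\begin{equation}\label{gsum}
E\sum_{y\in\T\cap Q^7}g(y;\T)\le C\sigma(Q^8).
\end{equation}

Next,
\[
L(\T^S\cup\G)-L(\T^S)=\min_W\big(L(\G\cup W)+L(\T^S\sm W)-L(\T^S)\big),
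\]
where $W$ ranges over subsets of $\T\cap Q^7$ with at most three points. The
oscillation of a minimum is at most the largest oscillation of its terms.
Removing the points of $W$ one at a time, we bound the supremum in the lemma by
\[
\sum_{j=1}^3\ \sum_{y_1,\ldots,y_j}g\big(y_j;\T\sm\{y_1,\ldots,y_{j-1}\}\big),
\]
with distinct $y_1,\ldots,y_j\in\T\cap Q^7$. Apply the Mecke formula to
$y_1,\ldots,y_{j-1}$, and then use (\ref{gsum}). \qed

\begin{lemm}\label{mobile}
If $Q$ is a unit cube with $Q^8\subset B_{R-2}$, then $\nu(Q)\le C\sigma(Q^8)$.
\end{lemm}

{\em Proof.} Call $v$ a {\em witness} if it is undecided, or if two of its
possible partners subtend an angle of at least $1/2$ at $v$. We claim that every
mobile $x\in Q$ has a witness within distance $3$.

Suppose not. Take minimal matchings $M$ and $M'$, for two boundary conditions,
that differ at $x$. In $M\triangle M'$, each non-isolated vertex within distance
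$3$ of $x$ has two edges, at an angle less than $1/2$. Follow the shorter edge
from $x$. This gives a path $v_0,v_1=x,v_2,v_3$ with successive lengths
$l_0\ge l_1$ and $l_2$. The edges $v_0v_1$ and $v_2v_3$ belong to the same
minimal matching, so
\[
l_0+l_2\le|v_0-v_2|+|v_1-v_3|
\le\big(l_0-\tfrac12l_1\big)+\big(|l_1-l_2|+\tfrac12\min(l_1,l_2)\big).
\]
This is impossible if $l_2\ge l_1$, and otherwise it gives $l_2\le l_1/3$. We can
repeat the argument indefinitely, staying within $2(1+\frac13+\cdots)=3$ of $x$.
This produces infinitely many edges, a contradiction.

Given $\T$ and a penalty $p$, we now bound the volume of the set of $v\in Q^3$
that are witnesses in $\T\cup\{v\}$ when $p_v=p$. If $v$ is matched to $y$ under
one boundary condition $S$ and unmatched under another $S'$, then $|v-y|\le2$ and
\[
p+\Delta_{S'}(y;\T)\le|v-y|\le p+\Delta_S(y;\T).
\]
For fixed $y$, as $S$ and $S'$ vary, these $v$ occupy volume at most $Cg(y;\T)$.

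If $y$ and $y'$ are both possible partners of $v$, then in the same way
$|v-y|-|v-y'|$ lies in a fixed interval of length at most $g(y;\T)+g(y';\T)$.
Along a ray from $y$ this function of $v$ has derivative $1-\cos\theta\ge0$,
where $\theta$ is the angle subtended at $v$. By polar coordinates, those $v$ for
which also $\theta\ge1/2$ occupy volume at most $C(g(y;\T)+g(y';\T))$.

The number of mobile points in $Q$ is at most $|\T\cap Q|$ times the number of
witnesses in $Q^3$. Applying the Mecke formula to the witness, and summing the
volume bounds over $y,y'\in\T\cap Q^5$, we get
\[
\nu(Q)\le C\,E\Big[|\T\cap Q^5|^2\sum_{y\in\T\cap Q^5}g(y;\T)\Big].
\]
Expand the right side as a sum over triples of points. By the Mecke formula it is
at most $C\,E\sup g(y;\T\cup\G)$, the supremum being over $y\in\G\subset Q^5$
with $|\G|\le3$. Finally, $\Delta_S(y;\T\cup\G)$ is the difference of two of the
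quantities in Lemma \ref{insert}, for $\G$ and for $\G\sm\{y\}$. \qed

{\em Proof of Theorem \ref{expo}.} Put $s=10+\sqrt d$, and let
$s\le r\le R-2-s$. Let $U$ be the set of mobile points in $B_r\sm B_{r-2}$.
Obtain $V$ from $\T\cap B_r$ by discarding those non-mobile points whose partner
lies outside $B_r$. Under every boundary condition the minimal matching restricts
to the minimal matching of $V\sm A$ for some $A\subset U$. By Theorem \ref{rank}
there are at most $2|U|$ undecided points in $B_r$. Cover $B_r\sm B_{r-2}$ by
lattice cubes and apply Lemma \ref{mobile}. This gives
\[
\sigma(B_{r-s})\le\sigma(B_r)\le2\nu(B_r\sm B_{r-2})
\le C\big(\sigma(B_{r+s})-\sigma(B_{r-s})\big).
\]
Hence $\sigma(B_{r-s})\le\frac{C}{1+C}\,\sigma(B_{r+s})$. Since
$\sigma(B_{R-2})\le CR^d$, iteration shows that for $R\ge s+2$,
\begin{equation}\label{decay}
\sigma(B_s)\le Ce^{-R/C}.
\end{equation}
By Lemma \ref{mobile} again, $\nu(B_1)\le Ce^{-R/C}$. A non-mobile point in $B_1$
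is $(R+1)$-stable. Taking $\Po=\Po_\tau$, the theorem follows from the Mecke
formula and stationarity. \qed

{\em Proof of Theorem \ref{clt}.} After rescaling we may again take $h=1$, with
$\tau=\sup f$. Let $\lambda$ be the intensity measure of the marked process,
which has total mass $n$. Let $D_x$ denote the change caused by inserting the
marked point $x$. We use the following consequence of
\cite[Theorem 1.1]{LPS} and the Cauchy--Schwarz inequality. If
$|D_xL_n|\le K$ and
\begin{equation}\label{second}
\int\big(E(D_yD_xL_n)^4\big)^{1/4}\lambda(dy)\le K\quad\mbox{for all }x,
\end{equation}
then the Wasserstein distance in the theorem is at most an absolute constant
times
\[
K^2n^{1/2}(\Var L_n)^{-1}+K^3n\,(\Var L_n)^{-3/2}.
\]

We have $|D_xL_n|\le1$. Center the preceding construction at $x$, with
$R=|x-y|/2$. By (\ref{markov}), the cost of inserting $x$, with or without $y$
present, lies between the extreme values of $L(\T^S\cup\{x\})-L(\T^S)$. Lemma
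\ref{insert} and (\ref{decay}) give $E|D_yD_xL_n|\le Ce^{-|x-y|/C}$. As
$|D_yD_xL_n|\le2$, this proves (\ref{second}) with $K$ independent of $n$.

The first term of the Fock space expansion \cite[Chapter 18]{LP} gives
\[
\Var L_n\ge\int(ED_xL_n)^2\lambda(dx).
\]
At a fixed location, $D_xL_n$ is nondecreasing in $p_x$. It equals $p_x$ when no
other point lies within distance $2$, an event of probability at least $1/C$. So
$ED_xL_n$ increases in $p_x\in[0,1]$ at rate at least $1/C$. By (\ref{dens}) the
$\mu$-integral of its square is at least $1/C$. Hence $\Var L_n\ge n/C$, and the
theorem follows. \qed

\end{document}
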